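\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\title{A short proof of the integration by parts formula\\
for the reflecting Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\dot{B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lip}{{\rm Lip}_e(L)}
\newcommand{\W}[1]{{:}\B_{#1}^2{:}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zambotti's integration by parts formula for
the reflecting Brownian motion. It includes the construction of the
boundary term, the renormalized square of the white noise integrated
against local time, on Lipschitz functions of the path. We differentiate
the regularized boundary term with respect to the scale $r$ of the
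mollifier. After one Gaussian integration by parts, in a direction which
does not move the path at the time under consideration, this derivative
is integrable at $r=0$, because Brownian motion and its local time are
H\"older continuous of order larger than $1/3$. No Dirichlet form,
semigroup or dense class of test functions is needed. The argument also
gives a rate of convergence.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the
integration by parts formula obtained by L.~Zambotti \cite{za} for the
reflecting Brownian motion $X=|B-a|$ on $[0,1]$.

The Wiener measure is quasi-invariant under smooth deterministic shifts,
and its integration by parts formula follows by differentiating the
Cameron-Martin density. The law of $X$ is not quasi-invariant, and its
formula has a boundary term, written $\int_0^1 h\,\W{}\,d\ell^0$, where
$\ell^0$ is the local time of $X$ at $0$. This term is defined by
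mollifying $\B$ at scale $\epsilon$, centering the square, and letting
$\epsilon\to0$ against a test function. The difficulty is to show that the
limit exists for test functions which are only Lipschitz on $L^2(0,1)$,
as are in general the smooth functions of $|B-a|$.

In \cite{za} the limit and the formula are first computed on exponential
functions. They are then extended by density to the domain of a Dirichlet
form. The extension rests on a long estimate for the semigroup of the
stochastic heat equation, which uses fourth order Gaussian integrations by
parts and eigenfunction expansions.

Several related formulae have been proved since. Grothaus and Vo{\ss}hall
\cite{gv} treat the modulus of the Brownian bridge. They show that the
regularizations converge as Hida distributions, and for $h$ of class
$C^2$ they extend the limit by continuity to a Sobolev space; this does
not by itself give convergence on Lipschitz functions. Elad Altman and
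Zambotti \cite{ez} express the boundary term through pinned Bessel bridges,
for exponentials of quadratic functionals. Elad Altman \cite{ea} extends
their formula for the reflecting bridge, by density and Taylor estimates,
to the functionals $\Psi(X^2)$ with $\Psi\in C^1_b(L^1(0,1))$. See
\cite{gr} for a recent account.

Here we prove the three theorems of \cite{za}, working from the start with
the given Lipschitz test function. The proof consists of two applications
of the classical first order integration by parts formula and one pathwise
inequality. The main point is that the derivative of the centered square
with respect to the scale of the mollifier is the divergence of a vector
field which is odd about the current time. Such a field does not see the
constraint $B_\theta=a$ imposed by the local time.

Some ingredients are borrowed. The use of the occupation times formula to
pass from $d\theta$ to local time, and the deduction of Theorem \ref{t3}
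from Theorem \ref{t2}, come from \cite{za}. The symmetry of the mollifier
is used in Lemma 3.3 of \cite{za} to show, in effect, that the covariance
of $B_\theta$ and of the mollified derivative does not depend on the
scale; our cancellation is the differential form of this fact. The chain
rule for a smoothed process, as in Lemma \ref{chain}, is the starting
point of the It\^o formula in \cite{za2}. Differentiation with respect to
a cutoff is a classical device in renormalization, see \cite{po}.

\section{Main results}

Let $B$ be a standard Brownian motion on $[0,1]$ and let $(L^a_\theta)$ be
its jointly continuous local time, normalized as an occupation density.
The scalar product and the norm of $L:=L^2(0,1)$ are written
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We say that $F:L\to\R$
belongs to $\Lip$ if, for some $c>0$,
\[
|F(u)-F(v)|\,\le\, c\,e^{c(\|u\|+\|v\|)}\,\|u-v\|,\qquad u,v\in L,
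\]
and to $C^1_e(L)$ if it is moreover continuously Fr\'echet differentiable.
These classes contain those with the same names in \cite{za}.

Fix an even function $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and
$\int_\R\rho=1$.\footnote{We quote \cite{za} in its arXiv version. There
the normalization is misprinted as $\int_0^1\rho=1$, and the space
$C^2_c(0,1)$ of the third theorem as $C^2_c(\R)$. The proofs in \cite{za}
use the conventions adopted here.} For $r>0$, $\theta\in[0,1]$ and
$u\in L$ put $\rho_r:=r^{-1}\rho(\cdot/r)$,
$\rho_{r,\theta}:=\rho_r(\cdot-\theta)$ and
\[
u_{r,\theta}:=\langle\rho_{r,\theta},u\rangle,\qquad
\dot u_{r,\theta}:=\partial_\theta u_{r,\theta}
=-\langle\rho'_{r,\theta},u\rangle,\qquad
\W{r,\theta}\,:=\,\B_{r,\theta}^2-\E\big[\B_{r,\theta}^2\big].
\]
The first theorem constructs the boundary term.

\begin{theorem}\label{t1}
Let $h\in C_c(0,1)$, $F\in\Lip$ and $a\in\R$. As $\epsilon\to0$,
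\[
\Lambda_\epsilon(a)\,:=\,\E\left[F(B)\int_0^1h_\theta\,
\W{\epsilon,\theta}\,dL^a_\theta\right]
\]
converges to a finite limit, denoted by
\begin{equation}\label{lim}
\Lambda(a)\,=\,\E\left[F(B)\int_0^1h_\theta\,\W{\theta}\,dL^a_\theta\right].
\end{equation}
Moreover, for each $\gamma\in(0,1/4)$ there is a constant $\kappa$ such
that, for all small $\epsilon$ and all $a$,
\begin{equation}\label{rate}
|\Lambda(a)-\Lambda_\epsilon(a)|\,\le\,\kappa\,e^{-a^2/8}\,\epsilon^\gamma.
\end{equation}
\end{theorem}

We write $\partial_kF(u):=\frac d{dt}F(u+tk)|_{t=0}$. By Rademacher's
theorem in the form given by Phelps \cite{ph}, a locally Lipschitz real
function on a separable Banach space is G\^ateaux differentiable almost
everywhere for every nondegenerate Gaussian measure. Thus for $F\in\Lip$
there is a random element $\nabla F(B)$ of $L$ such that, almost surely,
\begin{equation}\label{grad}
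\partial_kF(B)=\langle\nabla F(B),k\rangle\quad\text{for all }k\in L,
\qquad \|\nabla F(B)\|\le c\,e^{2c\|B\|}.
\end{equation}
For $F\in C^1_e(L)$, and for the function needed in Theorem \ref{t3}, the
gradient is explicit and \cite{ph} can be dispensed with.

A function $\psi$ on $\R$ has \emph{exponential growth} if
$|\psi(x)|\le ce^{c|x|}$ for some $c$. Let ${\rm Conv}(\R)$ be the set of
differences of two convex functions whose left derivatives have
exponential growth. For $\varphi$ in this set, $\varphi'$ is the left
derivative and $\varphi''$ is a signed Radon measure. The second theorem
identifies the divergence of the vector field $h\,\varphi'(B)$.

\begin{theorem}\label{t2}
Let $h\in C^2_c(0,1)$, $\varphi\in{\rm Conv}(\R)$ and $F\in\Lip$. Then
\begin{align}
\E\big[\partial_{h\varphi'(B)}F(B)\big]\,=\,&
-\E\big[F(B)\,\langle h'',\varphi(B)\rangle\big]\nonumber\\
&+\int_\R\E\left[F(B)\int_0^1h_\theta\,\W{\theta}\,dL^a_\theta\right]
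\varphi''(da).\label{div}
\end{align}
\end{theorem}

The local time at $0$ of the semimartingale $X=|B-a|$ is $\ell^0=2L^a$,
see Chapter VI of \cite{ry}. Accordingly, the last term of the next
formula is twice (\ref{lim}), with $F=f(|\cdot-a|)$.

\begin{theorem}\label{t3}
Let $a\in\R$, $X:=|B-a|$, $h\in C^2_c(0,1)$ and $f\in C^1_e(L)$. Then
\begin{equation}\label{rbm}
\E\big[\partial_hf(X)\big]\,=\,-\E\big[f(X)\,\langle h'',X\rangle\big]
+\E\left[f(X)\int_0^1h_\theta\,\W{\theta}\,d\ell^0_\theta\right].
\end{equation}
\end{theorem}

An informal count of powers explains the proof. Under the expectation,
$F(B)\,\partial_r\W{r,\theta}$ can be replaced by $\B_{r,\theta}$ times a
signed average of $\nabla F(B)$ over $[\theta-r,\theta+r]$. The first
factor has size $r^{-1/2}$. The averaging can be moved onto $dL^a$, and
this measure, smoothed at scale $r$, has norm of order $r^{-1/4}$ in $L$.
So $\partial_r\Lambda_r(a)$ should be at most of order $r^{-3/4}$, which is
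integrable.

\medskip
Section 3 contains the two Gaussian identities, and section 4 the facts
about local times that we need. The theorems are proved in section 5 from
a pathwise inequality, which is checked in section 6.

From now on $F\in\Lip$, $h\in C_c(0,1)$ and $\gamma\in(0,1/4)$ are fixed,
and $\delta>0$ is such that $h$ is supported in $I:=[2\delta,1-2\delta]$.
We set
\[
\alpha:=\frac{1+2\gamma}3\in\Big(\frac13,\frac12\Big),\qquad
[u]:=\sup_{0\le s<t\le1}\frac{|u_t-u_s|}{(t-s)^\alpha},\qquad
B^*:=\sup_{[0,1]}|B|.
\]
Let ${\cal M}$ be the algebra of random variables with finite moments of
all orders. It contains $e^{cB^*}$ for every $c$, hence $F(B)$ and
$\|\nabla F(B)\|$. By Kolmogorov's criterion it contains $[B]$. Constants
called $\kappa$ may vary, but never depend on $a$, on $\theta$ or on the
scales $r,\eta,\epsilon$.

\section{Gaussian calculus}

For $k\in C_c^\infty(0,1)$, the Cameron-Martin theorem says that the law of
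$B+tk$ has density $\exp(-t\langle k'',\cdot\rangle-t^2\|k'\|^2/2)$ with
respect to the law of $B$. Differentiation at $t=0$ gives the classical
formula
\begin{equation}\label{cm}
\E\big[\Phi(B)\,\langle k'',B\rangle\big]\,=\,-\E\big[\partial_k\Phi(B)\big].
\end{equation}
By dominated convergence, it holds for every Borel function $\Phi$ of the
path such that $\partial_k\Phi(B)$ exists a.s., and such that $|\Phi(B)|$
and $|\Phi(B+tk)-\Phi(B)|/|t|$, $0<|t|\le1$, are bounded by $ce^{cB^*}$
for some $c$. Both functions $\Phi$ used below are products of factors
with these properties.

For $\theta\in I$ and $r\le\delta$ we have
$\B_{r,\theta}=\int_0^1\rho_{r,\theta}\,dB$, so that
$\W{r,\theta}=\B_{r,\theta}^2-c_r$ with $c_r:=\int_\R\rho_r^2$. Define
\[
k_r(x):=\frac xr\,\rho_r(x),\qquad k_{r,\theta}:=k_r(\cdot-\theta).
\]
We use three properties of this kernel:
\begin{equation}\label{k}
\partial_r\rho_r=-k_r',\qquad k_r\text{ is odd},\qquad |k_r|\le\rho_r.
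\end{equation}
The first lemma compares two scales. We agree that $u_{0,\theta}:=u_\theta$
for a continuous path $u$.

\begin{lemma}\label{scale}
For $0<\eta<\epsilon\le\delta$ and $\theta\in I$ set
\begin{equation}\label{Z}
Z_\theta\,:=\,F(B)\big(\W{\eta,\theta}-\W{\epsilon,\theta}\big)
-2\int_\eta^\epsilon\B_{r,\theta}\,
\langle\nabla F(B),k_{r,\theta}\rangle\,dr.
\end{equation}
Then $\E[Z_\theta\,\psi(B_{\sigma,\theta})]=0$ for every
$\sigma\in[0,\delta]$ and every continuous $\psi$ of exponential growth.
\end{lemma}

\begin{proof}
Fix $r\in[\eta,\epsilon]$ and write $k:=k_{r,\theta}$. By the first
property in (\ref{k}),
\[
\partial_r\B_{r,\theta}=\langle k'',B\rangle,\qquad
\partial_rc_r=-2\langle\rho_{r,\theta},k'\rangle
=2\langle\rho_{r,\theta}',k\rangle=-2\,\partial_k\B_{r,\theta}.
\]
Therefore
\begin{equation}\label{dr}
\partial_r\,\W{r,\theta}\,=\,2\big(\B_{r,\theta}\,\langle k'',B\rangle
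+\partial_k\B_{r,\theta}\big).
\end{equation}
Since $k_r$ is odd and $\rho$ is even, adding a multiple of $k$ to $B$
does not change $B_{\sigma,\theta}$, whether $\sigma>0$ or $\sigma=0$. So
when we apply (\ref{cm}) to
$\Phi(B)=F(B)\,\psi(B_{\sigma,\theta})\,\B_{r,\theta}$, no derivative
falls on $\psi$. The derivative which falls on $\B_{r,\theta}$ cancels the
last term of (\ref{dr}), and we are left with
\[
\E\big[F(B)\,\psi(B_{\sigma,\theta})\,\partial_r\,\W{r,\theta}\big]
\,=\,-2\,\E\big[\partial_kF(B)\,\psi(B_{\sigma,\theta})\,\B_{r,\theta}\big].
\]
Integration over $r\in[\eta,\epsilon]$ gives the claim.
\end{proof}

The second lemma is formula (\ref{div}) for the mollified path.

\begin{lemma}\label{chain}
Suppose that $h\in C^2_c(0,1)$, that $\varphi\in C^2(\R)$ and that
$\varphi''$ has exponential growth. Then for $0<\eta\le\delta$
\begin{align}
&\E\left[F(B)\int_0^1h_\theta\,\W{\eta,\theta}\,
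\varphi''(B_{\eta,\theta})\,d\theta\right]\nonumber\\
&\qquad=\,\E\Big[\big\langle(\nabla F(B))_{\eta,\cdot}\,,
h\,\varphi'(B_{\eta,\cdot})\big\rangle
+F(B)\,\big\langle h'',\varphi(B_{\eta,\cdot})\big\rangle\Big].\label{ch}
\end{align}
\end{lemma}

\begin{proof}
For $\theta\in I$ the ordinary chain rule gives
\[
\partial_\theta^2\,\varphi(B_{\eta,\theta})
\,=\,\varphi''(B_{\eta,\theta})\,\B_{\eta,\theta}^2
+\varphi'(B_{\eta,\theta})\,\langle\rho_{\eta,\theta}'',B\rangle.
\]
Multiply by $F(B)$ and take expectations. To the last term apply
(\ref{cm}) with $k=\rho_{\eta,\theta}$ and
$\Phi(B)=F(B)\,\varphi'(B_{\eta,\theta})$. Since
$\partial_kB_{\eta,\theta}=c_\eta$, we get
\[
\E\big[F(B)\,\partial_\theta^2\,\varphi(B_{\eta,\theta})\big]
=\E\big[F(B)\,\varphi''(B_{\eta,\theta})\,\W{\eta,\theta}\big]
-\E\big[(\nabla F(B))_{\eta,\theta}\,\varphi'(B_{\eta,\theta})\big].
\]
It remains to integrate against $h_\theta\,d\theta$ and to move
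$\partial_\theta^2$ onto $h$.
\end{proof}

\section{Brownian local times}

Besides joint continuity, we use two facts from Chapter VI of \cite{ry}.
The first is Tanaka's formula, $L^a_\theta=|B_\theta-a|-|a|-\beta^a_\theta$,
where $\beta^a$ is a standard Brownian motion. The second is the
occupation times formula: almost surely, for all bounded Borel $g$,
\begin{equation}\label{otf}
\int_0^1g(\theta,B_\theta)\,d\theta
\,=\,\int_\R\int_0^1g(\theta,a)\,dL^a_\theta\,da.
\end{equation}

Tanaka's formula gives $[L^a]\le[B]+[\beta^a]$, so each moment of $[L^a]$
is bounded uniformly in $a$. Moreover $L^a$ vanishes outside the event
$\{B^*\ge|a|\}$, whose probability is at most $2e^{-a^2/2}$. By the
Cauchy-Schwarz inequality, for each $Y\in{\cal M}$,
\begin{equation}\label{mom}
\E\big[Y^2\,[L^a]^2\big]^{1/2}
\,\le\,\E\big[Y^4\,[L^a]^4\big]^{1/4}\,{\mathbb P}(B^*\ge|a|)^{1/4}
\,\le\,\kappa\,e^{-a^2/8}.
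\end{equation}

\begin{lemma}\label{loc}
Let $(Y_\theta)$ be a continuous process, not necessarily adapted, with
$\sup_\theta|Y_\theta|\in{\cal M}$. Then
$m(a):=\E\int_0^1Y_\theta\,dL^a_\theta$ is continuous and bounded by a
multiple of $e^{-a^2/8}$. For every continuous $\psi$ of exponential growth,
\[
\int_\R m(a)\,\psi(a)\,da\,=\,\int_0^1\E\big[Y_\theta\,\psi(B_\theta)\big]\,d\theta.
\]
\end{lemma}

\begin{proof}
We have $|\int_0^1Y\,dL^a|\le[L^a]\sup|Y|$. So (\ref{mom}) gives the bound
on $m$ and the uniform integrability of these variables. They are a.s.\
continuous in $a$, because $a\mapsto dL^a$ is weakly continuous by joint
continuity of the local time. Hence $m$ is continuous. The last claim is
(\ref{otf}) together with Fubini's theorem.
\end{proof}

\section{Proof of the main results}

For a finite signed measure $\nu$ on $[0,1]$ and $0<r\le\delta$, define
\[
G_r(\nu):=\int h_\theta\,\W{r,\theta}\,\nu(d\theta)\in\R,\qquad
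U_r(\nu):=2\int h_\theta\,\B_{r,\theta}\,k_{r,\theta}\,\nu(d\theta)\in L.
\]
With this notation, the process (\ref{Z}) satisfies
\begin{equation}\label{hZ}
\int h_\theta Z_\theta\,\nu(d\theta)
=F(B)\big(G_\eta(\nu)-G_\epsilon(\nu)\big)
-\int_\eta^\epsilon\langle\nabla F(B),U_r(\nu)\rangle\,dr.
\end{equation}
The following inequality is proved in section 6. It holds path by path, so
$\nu$ may be random.

\begin{lemma}\label{est}
Suppose that $|\nu|([s,t])\le N(t-s)^\alpha$ for all $0\le s<t\le1$. Then
\[
\|U_r(\nu)\|\,\le\,\kappa\,\|h\|_\infty\,[B]\,N\,r^{\gamma-1},
\qquad 0<r\le\delta,
\]
where $\kappa$ depends only on $\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $0<\eta<\epsilon\le\delta$ and apply Lemma \ref{loc} to $Y=hZ$,
extended by $0$ outside $I$. By Lemma \ref{scale} with $\sigma=0$, the
continuous function $m$ has integral zero against every $\psi\in C_c(\R)$.
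So $m(a)=0$ for every $a$. In view of (\ref{hZ}), this means that
\begin{equation}\label{diff}
\Lambda_\eta(a)-\Lambda_\epsilon(a)
\,=\,\E\int_\eta^\epsilon\langle\nabla F(B),U_r(dL^a)\rangle\,dr.
\end{equation}
Lemma \ref{est} with $N=[L^a]$, followed by (\ref{mom}), gives
\[
|\Lambda_\eta(a)-\Lambda_\epsilon(a)|
\,\le\,\kappa\,\E\big[\|\nabla F(B)\|\,[B]\,[L^a]\big]
\int_0^\epsilon r^{\gamma-1}dr
\,\le\,\kappa\,e^{-a^2/8}\,\epsilon^\gamma.
\]
Thus the limit exists, and (\ref{rate}) holds for all $\epsilon\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{loc}, each $\Lambda_\epsilon$ with $\epsilon\le\delta$ is
continuous and bounded by a multiple of $e^{-a^2/8}$. By (\ref{rate}), the
same is true of $\Lambda$. We have to show that
\begin{equation}\label{J}
J(\varphi):=\E\big[\langle\nabla F(B),h\,\varphi'(B)\rangle
+F(B)\,\langle h'',\varphi(B)\rangle\big]
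\,=\,\int_\R\Lambda(a)\,\varphi''(da).
\end{equation}

Suppose first that $\varphi$ is as in Lemma \ref{chain}, and set
$\nu_\eta(d\theta):=\varphi''(B_{\eta,\theta})\,d\theta$ for
$\eta\in[0,\delta]$. Since $|B_{\eta,\theta}|\le B^*$, these measures
satisfy the hypothesis of Lemma \ref{est} with $N=\kappa e^{\kappa B^*}$.
By Lemma \ref{scale} with $\sigma=\eta$ and $\psi=\varphi''$, the
expression (\ref{hZ}) with $\nu=\nu_\eta$ has mean zero. Hence
\[
\big|\,\E[F(B)\,G_\eta(\nu_\eta)]-\E[F(B)\,G_\epsilon(\nu_\eta)]\,\big|
\,\le\,\kappa\,\epsilon^\gamma,\qquad 0<\eta<\epsilon\le\delta.
\]
Let $\eta\to0$ with $\epsilon$ fixed. Then $B_{\eta,\cdot}\to B$ uniformly
on $I$, and for every $u\in L$ we have $u_{\eta,\cdot}\to u$ in $L$ with
$\|u_{\eta,\cdot}\|\le\|u\|$. By (\ref{ch}) and dominated convergence, the
first expectation tends to $J(\varphi)$. The second tends to
$\E[F(B)\,G_\epsilon(\nu_0)]$, which equals
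$\int\Lambda_\epsilon(a)\,\varphi''(a)\,da$ by Lemma \ref{loc}. Letting
$\epsilon\to0$ and using (\ref{rate}), we obtain (\ref{J}).

For general $\varphi\in{\rm Conv}(\R)$ we have
$|\varphi''|([-R,R])\le\kappa e^{\kappa R}$ for all $R>0$, so (\ref{J})
holds for $\varphi_n:=\rho_{1/n}*\varphi$. It reads
\[
J(\varphi_n)\,=\,\int_\R(\rho_{1/n}*\Lambda)(a)\,\varphi''(da).
\]
The integrand on the right tends to $\Lambda(a)$ and is bounded by
$\kappa e^{-a^2/16}$. On the left, $\varphi_n$ and $\varphi_n'$ have
exponential growth uniformly in $n$. They converge to $\varphi$ and
$\varphi'$ outside a countable set, in which $B$ a.s.\ spends zero time.
Dominated convergence on both sides completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The map $u\mapsto|u-a|$ is $1$-Lipschitz on $L$, so $F:=f(|\cdot-a|)$
belongs to $\Lip$. Almost surely $B_\theta\ne a$ for almost every $\theta$.
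On this event, by dominated convergence, for every $k\in L$,
\[
|B+tk-a|\,=\,X+t\,k\,{\rm sign}(B-a)+o(t)\qquad\text{in }L.
\]
Hence $\nabla F(B)={\rm sign}(B-a)\,\nabla f(X)$. Take $\varphi(x)=|x-a|$.
Then $\partial_{h\varphi'(B)}F(B)=\partial_hf(X)$ and $\varphi''$ is twice
the Dirac mass at $a$, so (\ref{div}) becomes (\ref{rbm}).
\end{proof}

\section{The main estimate}

\begin{proof}[Proof of Lemma \ref{est}]
For $\theta\in I$ the function $\rho_{r,\theta}'$ has integral zero over
$[0,1]$. Therefore
\[
|\B_{r,\theta}|=\left|\int_0^1\rho_r'(s-\theta)\,(B_s-B_\theta)\,ds\right|
\le\|\rho'\|_{L^1}\,[B]\,r^{\alpha-1}.
\]
Since $|k_r|\le\rho_r$, it follows that for $s\in[0,1]$
\[
|U_r(\nu)(s)|\le2\,\|\rho'\|_{L^1}\|h\|_\infty\,[B]\,r^{\alpha-1}g(s),
\qquad g(s):=\int\rho_r(s-\theta)\,|\nu|(d\theta).
\]
By the hypothesis on $\nu$ we have $\int_0^1g\le N$ and
$\sup g\le\|\rho\|_\infty\,r^{-1}N(2r)^\alpha$. Multiplying these two
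bounds gives $\|g\|^2\le2\|\rho\|_\infty N^2r^{\alpha-1}$. The lemma
follows, because $\frac32(\alpha-1)=\gamma-1$.
\end{proof}

The three theorems are now proved. The same estimate gives an expression
for the boundary term in which no limit appears. A different one, in terms
of the heat kernel, is Corollary 6.1 of \cite{za}.

\begin{corollary}\label{cor}
Let $h\in C_c(0,1)$, $a\in\R$ and $0<\epsilon\le\delta$. The integral
$V^a_\epsilon:=\int_0^\epsilon U_r(dL^a)\,dr$ a.s.\ converges absolutely
in $L$, and for each $q\in[1,\infty)$ there is a constant $\kappa$ such
that $\E[\|V^a_\epsilon\|^q]^{1/q}\le\kappa\,\epsilon^\gamma$. For all
$F\in\Lip$,
\[
\E\left[F(B)\int_0^1h_\theta\,\W{\theta}\,dL^a_\theta\right]
=\E\big[F(B)\,G_\epsilon(dL^a)\big]
+\E\big[\langle\nabla F(B),V^a_\epsilon\rangle\big].
\]
\end{corollary}

\begin{proof}
Lemma \ref{est} gives
$\int_0^\epsilon\|U_r(dL^a)\|\,dr\le\kappa\,[B]\,[L^a]\,\epsilon^\gamma$.
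Let $\eta\to0$ in (\ref{diff}).
\end{proof}

Finally, for $1<p<\infty$ let $W^{1,p}$ be the completion of $\Lip$ for
the norm $\E[|F(B)|^p+\|\nabla F(B)\|^p]^{1/p}$. By Corollary \ref{cor}
and H\"older's inequality, $G_\epsilon(dL^a)$ converges in the norm of the
dual of $W^{1,p}$, at rate $\epsilon^\gamma$. This contains Proposition
5.4 of \cite{za}, which is weak convergence for $p=2$ and $a=0$.

\end{document}
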